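\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BS}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm\,d}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The limit of forced decay for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

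\maketitle

\begin{abstract}
Brandolese and Pageard have shown that a force acting in a small region can make a Navier--Stokes flow decay at any algebraic rate. We find where this process stops in dimension three. The limit is a stretched exponential, with critical exponent $1/2$. If the initial vorticity has compact support and the velocity is $\OO(e^{-t^\beta})$ for some $\beta>1/2$, then the vorticity vanishes outside the control region at all times. This holds for data and forces of any size, and also for obstacles and boundary controls. In particular, no localized control stabilizes such a flow exponentially once it has vorticity outside the control region. Conversely, for every $\beta<1/2$ we construct a flow, forced in an arbitrarily small ball, whose vorticity spreads to infinity and whose velocity decays like $e^{-t^\beta}$ in time and like a Gaussian in space.
\end{abstract}

\section{Introduction}

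Let $K\subset\R^3$ be compact. We are concerned with a viscous incompressible fluid that is acted upon only inside $K$:
\begin{equation}
\label{NS}
\tag{NS}
\begin{cases}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla\pi=\F,\qquad \supp\F(\cdot,t)\subset K,\\
\divv u=0,\\
u(\cdot,0)=u_0.
\end{cases}
\end{equation}
When $\F=0$, a generic well-localized datum produces a velocity that decays no faster than $|x|^{-4}$ in space \cite{DS94} and $t^{-2}$ in time \cite{Sch91,MS01}. Better algebraic rates can be obtained from polyhedral symmetries \cite{Bra04} or, for the time variable, from invariant manifolds \cite{GW}.

Brandolese and Okabe \cite{BO} proposed to improve the decay by means of a localized force, and used one to remove the leading term of the large-time expansion. Brandolese and Pageard \cite{BP} then reached every algebraic order. Given $m\in\N$ and a small datum with enough decay and enough vanishing moments, they construct a force $\F=\divv f$, supported in an arbitrarily small box, for which $u$ decays like $|x|^{-4-m}$ and like $t^{-(4+m)/2}$. Their number of control profiles and their smallness condition both depend on $m$.

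This raises the question of what lies beyond all algebraic orders. Can a localized force produce exponential decay, and if not, what is the best rate? For the heat equation on unbounded domains, null controllability from a bounded region fails \cite{MZ}, and exponential stabilization of all $L^2$ data requires a thick control set \cite{HWW}. These linear results do not give the best rate for an individual localized solution. Nor do they apply to \eqref{NS}, where a strong force moves the fluid far from $K$ and the nonlinearity acts as a source everywhere.

One class of flows must be set aside. Any divergence-free field supported in $K$, with any dependence on time, solves \eqref{NS} for a suitable force. More generally, potential flow in the exterior of $K$ can decay as fast as one likes. The question is meaningful for flows that have some vorticity outside $K$ at some time. For these we show that the threshold is $e^{-\sqrt t}$, in the sense that $1/2$ is the critical exponent among the rates $e^{-t^\beta}$.

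\subsection{Main result}

We write $\omega=\curl u$.

\begin{theorem}
\label{th:1}
Let $K\subset\R^3$ be a compact set with non-empty interior and connected complement~$\Omega$.
\begin{enumerate}[label=\roman*)]
\item Let $\beta>1/2$. Let $(u,\pi)$ be a smooth solution of the unforced Navier--Stokes equations in $\Omega\times[0,\infty)$, with $u(\cdot,t)\in L^2(\Omega)$ for all $t$. No boundary condition is imposed. Assume that, for some constants $R_0$ and $C$,
\begin{equation}
\label{hyp}
\omega(x,0)=0\quad\text{and}\quad |u(x,t)|\le Ce^{-t^\beta}\qquad\text{for all $|x|\ge R_0$, $t\ge0$}.
\end{equation}
Then $\omega\equiv0$ in $\Omega\times[0,\infty)$.

\item Let $0<\beta<1/2$, and let $x_0$ be an interior point of $K$. There exist a smooth matrix field $f$ supported in $K\times[0,\infty)$ and a smooth solution $u$ of \eqref{NS}, with $\F=\divv f$ and $u_0=0$, such that
\begin{equation}
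\label{conc}
|u(x,t)|\le C\exp\Bigl(-t^\beta-\frac{|x-x_0|^2}{8t}\Bigr),\qquad \|f(t)\|_\infty\le Ce^{-t^\beta}
\end{equation}
for all $x\in\R^3$ and $t>0$, and such that no bounded set contains $\supp\omega(\cdot,t)$ for all $t$.
\end{enumerate}
\end{theorem}

Assertion i) has the following consequence for the control problem of \cite{BO,BP}.

\begin{corollary}
\label{cor}
Let $K$ be as above, and assume that $\curl u_0$ has compact support, not contained in $K$. Whatever the force $\F$ supported in $K$, no smooth bounded finite-energy solution of \eqref{NS} satisfies $\|u(t)\|_\infty=\OO(e^{-t^\beta})$ as $t\to+\infty$ for any $\beta>1/2$. In particular, $u_0$ cannot be stabilized exponentially.
\end{corollary}

Assertion i) involves only the exterior of $K$. It therefore also covers fixed or moving bodies in $K$, with arbitrary boundary controls. If $\nabla u$ is bounded for large $|x|$, the pointwise decay in \eqref{hyp} can be replaced by decay of the energy, by interpolation. Some localization of the initial vorticity is needed already for the Stokes system, as one sees by taking data whose Fourier transform vanishes near the origin.

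Two points are left open. We do not treat the endpoint $\beta=1/2$. Also, assertion ii) proves that the exponent in i) is sharp, but it does not describe the set of initial data from which the rate \eqref{conc} can be reached.

\begin{remark}
The exponent $1/2$ comes from the moment problem on a half-line. Consider the heat equation with a point source $\phi(t)\delta_0$, acting for $t\ge0$. The coefficients of the large-time expansion of the solution are the moments $\int_0^\infty t^j\phi(t)\dd t$. The examples going back to Stieltjes \cite{Sti} give non-zero functions $\phi=\OO(e^{-t^\beta})$ with all moments zero, for any $\beta<1/2$. Hardy's criterion \cite{Har} excludes such functions when $\beta\ge1/2$. This argument does not apply directly to \eqref{NS}, because the nonlinear source is not supported in $K$ and excites infinitely many multipoles.

To prove i), we divide the vorticity by the heat kernel and use the variables $y=x/t$, $s=-1/t$. This is the Appell transform, a familiar tool in unique continuation \cite{EKPV}. The transformed vorticity has a limit $A(y)$ as $t\to+\infty$, which records the amplitude of the Gaussian tail along the ray $x=ty$. We show that $A$ is bounded and holomorphic in a complex cone of half-angle close to $\pi/4$. For this we deform contours, as in classical proofs of analyticity \cite{Mor}. The decay \eqref{hyp} makes $A$ vanish at the vertex like $\exp(-c|y|^{-2\beta/(1-\beta)})$. When $\beta>1/2$ this is too fast for such a cone, so $A=0$. The backward uniqueness theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS1} then completes the proof.

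To prove ii), we do not solve moment conditions one at a time. We integrate the equations in the variable $r=|x|$, inwards from $r=\infty$, and read off the force at the end. The integration is local in time, so it preserves both causality and Gevrey regularity in the time frequency. Solving a parabolic equation sideways in Gevrey classes is the idea behind the flatness method in control theory \cite{MRR,LR}, and a space variable is used as evolution variable for exterior flows in \cite{Wit}. Here the inward problem amplifies a mode of time frequency $\tau$ and angular degree $\ell$ by the factor $(r'/r)^\ell e^{(r'-r)\sqrt{|\tau|/2}}$. We design a weight for which the quadratic nonlinearity gains more than this.
\end{remark}

\subsection{Preliminaries}

The heat kernel is $\Gamma(x,t)=(4\pi t)^{-3/2}e^{-x\cdot x/4t}$, an entire function of $x$. Since $\lambda|x|\le|x|^2/8t+2\lambda^2t$, we have
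\begin{equation}
\label{ker}
\int e^{\lambda|x|}|\nabla^j\Gamma(x,t)|\dd x\le Ct^{-j/2}e^{2\lambda^2t},\qquad \lambda\ge0,\quad j=0,1.
\end{equation}
Where there is no force, the vorticity satisfies $\partial_t\omega-\Delta\omega=\curl(u\times\omega)$. We use four known facts.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Interior estimates.} If $u$ is a smooth unforced solution with $|u|\le M\le M_0$ in $B(x,1)\times[t-1,t]$, then $|\nabla^j\omega(x,t)|\le C(j,M_0)M$ for all $j$. Indeed, the Calder\'on--Zygmund estimates for $\partial_t\omega-\Delta\omega=-\curl\divv(u\otimes u)$ bound $\omega$ locally in $L^p$ by $CM$, and Serrin's bootstrap \cite{Ser} applies. The pressure plays no role. The estimate therefore also holds for $0\le t<1$ if $\omega(\cdot,0)=0$ in $B(x,1)$, as one sees by extending $u$ by zero to negative times.

\item \emph{Backward uniqueness} \cite{ESS1}, \cite[Section 5]{ESS2}. Let $v$ be a vector field on $\{|y|>R\}\times[-1,0]$ such that $v$, $\nabla v$, $\nabla^2v$ and $\partial_sv$ are bounded. If $|\partial_sv-\Delta v|\le C(|v|+|\nabla v|)$ and $v(\cdot,0)=0$, then $v\equiv0$.

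\item \emph{Unique continuation} \cite{SS}, \cite[Section 4]{ESS2}. Let $G$ be a connected open set. Let $v$ be smooth in $G\times(0,\infty)$ and satisfy $|\partial_tv-\Delta v|\le C(|v|+|\nabla v|)$ on each compact subset. If $v=0$ on $G'\times(0,\infty)$ for a non-empty open set $G'\subset G$, then $v\equiv0$.

\item \emph{Phragm\'en--Lindel\"of principles} \cite[Chapter V]{Tit}. Let $\phi$ be holomorphic in $\re\zeta>0$ and continuous up to the boundary. If $|\phi(\zeta)|\le Ce^{C|\zeta|^\rho}$ with $\rho<1$, then $|\phi|$ is bounded by its supremum on the imaginary axis. If $\phi$ is bounded and decays faster than every exponential along the positive real axis, then $\phi\equiv0$.
\end{enumerate}

\subsection*{Notation}

The Biot--Savart operator is $\BS f=\curl(-\Delta)^{-1}f=\int_0^\infty\curl e^{\delta\Delta}f\dd\delta$. Scalar and vector products are extended bilinearly to $\C^3$, and complex powers are taken with the principal branch. The positive constants $c$ and $C$ may change from line to line. We fix a smooth function $\chi$ with $\chi=0$ for $|x|\le3/2$ and $\chi=1$ for $|x|\ge2$.

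\section{Proof of Theorem \ref{th:1}}

\subsection{The case $\beta>1/2$}

We may assume that $\beta<1$. Fix $\kappa\in(0,1)$ so close to $1$ that
\begin{equation}
\label{kappa}
\frac{2\arctan\kappa}{\pi}\cdot\frac{2\beta}{1-\beta}>1.
\end{equation}
This is possible exactly because $\beta>1/2$. In this subsection, constants may depend on $\kappa$. For $a\ge0$, put
\[
D_a:=\{y+ih\colon y,h\in\R^3,\ |h|<\kappa(|y|-a)\}.
\]
Let $\HH_a$ be the space of bounded functions on $\R^3\cup D_a$ that are measurable on $\R^3$ and holomorphic in $D_a$. For $f\in\HH_a$ and $y\in\R^3$, let $f^*(y)$ be the supremum of $|f|$ over the points of $\R^3\cup D_a$ with real part $y$.

We begin with a bound for the heat semigroup in these domains.

\begin{lemma}
\label{lem:contour}
Let $0\le b\le a$, $\delta>0$, $j\in\{0,1\}$ and $f\in\HH_a$. The entire function $e^{\delta\Delta}f$ satisfies
\begin{equation}
\label{contour}
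|\nabla^je^{\delta\Delta}f(y+ih)|\le C\delta^{-j/2}e^{Cb^2/\delta}\,(e^{C\delta\Delta}f^*)(y),\qquad y+ih\in\R^3\cup D_{a-b}.
\end{equation}
Moreover, if $T\ge1$, $f\in\HH_2$ and $f^*(x)\le T^{-3/2}e^{-(1-\kappa^2)|x|^2/4T}$, then $\BS f\in\HH_2$ and
\begin{equation}
\label{BS}
(\BS f)^*(x)\le C(|x|+\sqrt T)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The case $h=0$ of \eqref{contour} is clear. Otherwise, let $z=y+ih$, $e=h/|h|$ and
\[
\varphi(y'):=\bigl(|h|-\kappa b-\kappa|y'-y|\bigr)_+.
\]
On the support of $\varphi$ we have $\varphi(y')<\kappa(|y|-a)-\kappa|y'-y|\le\kappa(|y'|-a)$. Hence the points $y'+i\theta\varphi(y')e$, with $y'\in\supp\varphi$ and $0\le\theta\le1$, lie in $D_a$. Cauchy's theorem, applied on each line parallel to $e$, gives
\[
\nabla^je^{\delta\Delta}f(z)=\int\nabla^j\Gamma\bigl(z-y'-i\varphi e,\delta\bigr)\,f(y'+i\varphi e)\,(1+i\partial_e\varphi)\dd y'.
\]
With $d=|y-y'|$, we have $0\le|h|-\varphi(y')\le\kappa(b+d)$. As $\kappa<1$, the kernel is bounded by
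\[
C\delta^{-3/2}\Bigl(\frac{b+d}{\delta}\Bigr)^j\exp\frac{\kappa^2(b+d)^2-d^2}{4\delta}\le C\delta^{-(3+j)/2}\exp\frac{Cb^2-cd^2}{\delta}.
\]
This proves \eqref{contour}. For the last assertion, take $b=0$ and $j=1$. We get
\[
(\curl e^{\delta\Delta}f)^*(x)\le C\delta^{-1/2}(T+\delta)^{-3/2}e^{-c|x|^2/(T+\delta)}\le C\delta^{-1/2}(T+|x|^2+\delta)^{-3/2}.
\]
Integrating in $\delta$ gives both the holomorphy and \eqref{BS}.
\end{proof}

Next we reduce the exterior problem to one with small coefficients. Fix a smooth function $\chi_1$ with $\chi_1=0$ for $|x|\le1/2$ and $\chi_1=1$ for $|x|\ge1$.

\begin{lemma}
\label{lem:red}
Let $u$ be as in assertion i). There is $c>0$ with the following property. For every $\eps>0$, after replacing $u$ by $Ru(Rx,R^2t)$ with $R$ large enough, the field $w:=\chi\omega$ satisfies
\[
\|w(t)\|_1+\|w(t)\|_\infty\le\eps e^{-ct^\beta}
\]
and solves, in the whole of $\R^3$,
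\begin{equation}
\label{eqw}
\partial_tw-\Delta w=\curl\bigl((u_{\rm in}+\chi_1\BS w)\times w\bigr)+f,\qquad w(\cdot,0)=0.
\end{equation}
Here $f(\cdot,t)$ is supported in $\{|x|\le2\}$, $u_{\rm in}(\cdot,t)\in\HH_2$, and
\begin{equation}
\label{small}
|f(x,t)|\le\eps e^{-ct^\beta},\qquad u_{\rm in}^*(x,t)\le\eps e^{-ct^\beta}(1+|x|)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Enlarge $R_0$ so that $K\subset B(0,R_0)$. By (A) and \eqref{hyp},
\begin{equation}
\label{int}
|\nabla^j\omega(x,t)|\le C_je^{-t^\beta},\qquad |x|\ge R_0+1,\quad t\ge0.
\end{equation}
Let $\chi_0$ be a smooth function vanishing for $|x|\le R_0+1$ and equal to $1$ for $|x|\ge R_0+2$. Then $\chi_0\omega$ is bounded, vanishes at $t=0$, and solves
\begin{equation}
\label{cut}
(\partial_t-\Delta)(\chi_0\omega)=\curl(u\times\chi_0\omega)-2(\nabla\chi_0\cdot\nabla)\omega-\omega\Delta\chi_0-\nabla\chi_0\times(u\times\omega).
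\end{equation}
For $0<\lambda\le1$ and $L>0$, put $N(t)=e^{-2\lambda^2t}\sup_xe^{\lambda\min(|x|,L)}|\chi_0\omega(x,t)|$. Duhamel's formula and \eqref{ker} give
\[
N(t)\le C+C\int_0^t(t-t')^{-1/2}e^{-t'^\beta}N(t')\dd t'.
\]
By H\"older's inequality, $N(t)^4\le C+C\int_0^te^{-t'^\beta}N(t')^4\dd t'$. Hence $N\le C$, uniformly in $\lambda$ and $L$. Letting $L\to\infty$ and choosing $\lambda=(1+t)^{-1/2}$, we get $|\chi_0\omega|\le Ce^{-|x|/\sqrt{1+t}}$. We take the geometric mean with \eqref{int}, and interpolate to estimate the gradient. The result is
\begin{equation}
\label{tail}
|\omega(x,t)|+|\nabla\omega(x,t)|\le C|x|^{-5}e^{-ct^\beta},\qquad|x|\ge R_0+3.
\end{equation}
Since $\chi_0u(\cdot,t)\in L^2$, its Helmholtz decomposition reads
\begin{equation}
\label{helm}
\chi_0u=\BS(\chi_0\omega+\nabla\chi_0\times u)-\nabla(-\Delta)^{-1}(\nabla\chi_0\cdot u).
\end{equation}

Now rescale, with $R\ge4(R_0+3)$. The three densities on the right-hand side of \eqref{helm} transform like $\omega\mapsto R^2\omega(Rx,R^2t)$. Their $L^1$-norms become $\OO(R^{-1}e^{-ct^\beta})$. For $|x|\ge1/4$ the new fields satisfy $|u|\le CR$ and, by \eqref{tail},
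\[
|\omega|+|\nabla\omega|\le CR^{-2}|x|^{-5}e^{-ct^\beta}.
\]
This gives the bound on $w$. Identity \eqref{cut}, with $\chi$ in place of $\chi_0$, gives \eqref{eqw} and the bound on $f$, provided we set $u_{\rm in}:=\chi_1(u-\BS w)$.

By \eqref{helm}, for $|x|\ge1/2$ the field $u-\BS w$ is a sum of convolutions of the kernels $x_j|x|^{-3}$ with densities supported in $\{|x|\le2\}$. These densities are $\OO(R^{-1}e^{-ct^\beta})$ both in $L^1(\R^3)$ and in $L^\infty(\{|x|\ge1/4\})$. If $z=x+ih\in D_2$ and $|x'|\le2$, then $|h|<\kappa|x-x'|$, so that
\[
\re\,(z-x')\cdot(z-x')\ge(1-\kappa^2)|x-x'|^2.
\]
The kernels therefore extend holomorphically to $z\in D_2$, with the bound $C|x-x'|^{-2}$. The estimate for $u_{\rm in}$ follows.
\end{proof}

We now introduce the variables
\begin{equation}
\label{appell}
T=t+1,\qquad y=\frac xT,\qquad s=-\frac1T\in[-1,0),\qquad w(x,t)=\Gamma(x,T)\,v(y,s).
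\end{equation}
For any field $G$, direct differentiation gives
\[
(\partial_t-\Delta_x)(\Gamma G)=T^{-2}\Gamma\,(\partial_s-\Delta_y)G,\qquad
\curl_x(\Gamma G)=\Gamma\,\bigl(T^{-1}\curl_yG-\tfrac12y\times G\bigr).
\]
Thus \eqref{eqw} becomes
\begin{equation}
\label{eqv}
\partial_sv-\Delta v=\curl(TU\times v)-\tfrac12T^2y\times(U\times v)+g,\qquad v(\cdot,-1)=0,
\end{equation}
where $U(y,s)=(u_{\rm in}+\chi_1\BS w)(x,t)$ and $g(y,s)=T^2f(x,t)/\Gamma(x,T)$. The source $g$ is supported in $\{|y|\le2|s|\}$. By \eqref{small}, after decreasing $c$,
\begin{equation}
\label{gsmall}
|g(y,s)|\le C\eps e^{-cT^\beta}.
\end{equation}

Let $\mathcal X$ be the space of bounded continuous fields on $\{(z,s)\colon-1\le s\le0,\ z\in\R^3\cup D_{2|s|}\}$ that are holomorphic in $z\in D_{2|s|}$. We equip it with the supremum norm.

\begin{lemma}
\label{lem:hol}
If $\eps$ is small enough, then $v$ is the restriction of an element of $\mathcal X$, and $\|v\|_{\mathcal X}\le C\eps$. Moreover, $U(\cdot,s)\in\HH_{2|s|}$ for $s<0$, and
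\begin{equation}
\label{coef}
T\,U^*(y,s)\le C\eps,\qquad T^2|y|\,U^*(y,s)\le\frac{C\eps}{|y|+|s|^{1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Given any $V\in\mathcal X$, define $w_V$ from $V$ by \eqref{appell}, and let $U_V(y,s)=(u_{\rm in}+\chi_1\BS w_V)(x,t)$. The map $x\mapsto x/T$ sends $D_2$ onto $D_{2|s|}$. Hence $w_V(\cdot,t)\in\HH_2$, and
\[
w_V^*(x,t)\le\|V\|_{\mathcal X}\,T^{-3/2}e^{-(1-\kappa^2)|x|^2/4T}.
\]
By \eqref{BS} and \eqref{small}, $U_V^*\le C(\eps+\|V\|_{\mathcal X})(|x|+\sqrt T)^{-2}$. So $U_V$ satisfies \eqref{coef}, with $\eps+\|V\|_{\mathcal X}$ in place of $\eps$. Define
\[
\Phi(V)(s):=\int_{-1}^se^{(s-s')\Delta}\Bigl[\curl(TU_V\times V)-\tfrac12T^2y\times(U_V\times V)+g\Bigr](s')\dd s'.
\]
The fields $TU_V\times V$, $T^2y\times(U_V\times V)$ and $g$ belong to $\HH_{2|s'|}$ at time $s'$. We apply \eqref{contour} with $a=2|s'|$, $\delta=s-s'$ and $b=2\delta$. Then $a-b=2|s|$ and $b^2/\delta\le4$. Since
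\begin{equation}
\label{volt}
\int_{-1}^s\bigl((s-s')^{-1/2}+|s'|^{-1/2}\bigr)\dd s'\le4,
\end{equation}
the integral defining $\Phi(V)$ converges uniformly, up to $s=0$. It defines an element of $\mathcal X$, and
\begin{align*}
\|\Phi(V)\|_{\mathcal X}&\le C\eps+C(\eps+\|V\|_{\mathcal X})\|V\|_{\mathcal X},\\
\|\Phi(V)-\Phi(V')\|_{\mathcal X}&\le C(\eps+\|V\|_{\mathcal X}+\|V'\|_{\mathcal X})\|V-V'\|_{\mathcal X}.
\end{align*}
For small $\eps$, the map $\Phi$ has a fixed point $V$ with $\|V\|_{\mathcal X}\le C\eps$.

On the real space, $w_V$ and $w$ both solve \eqref{eqw}, and both are bounded in $L^1\cap L^\infty$ on finite time intervals. As $\BS$ maps $L^1\cap L^\infty$ into $L^\infty$, Duhamel's formula and Gronwall's lemma give $w_V=w$.
\end{proof}

The field $A:=v(\cdot,0)$ is therefore bounded and holomorphic in the cone $D_0$. The decay in time forces it to be very small near the vertex.

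\begin{lemma}
\label{lem:flat}
If $\eps$ is small enough, then
\begin{equation}
\label{flat}
|A(y)|\le C\exp\bigl(-c|y|^{-2\beta/(1-\beta)}\bigr),\qquad y\in\R^3,\quad 0<|y|\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $T_0$ be large, $s_0=-1/T_0$ and $\rho^2=c_1T_0^{\beta-1}$, where $c_1>0$ is a small fixed constant. By \eqref{appell} and Lemma \ref{lem:red}, for $|y|\le\rho$,
\[
|v(y,s_0)|\le CT_0^{3/2}e^{\rho^2T_0/4}e^{-cT_0^\beta}\le Ce^{-\rho^2T_0}.
\]
By \eqref{gsmall}, we also have $|g|\le Ce^{-\rho^2T_0}$ for $s\ge s_0$. Put $\lambda=\rho T_0/8$ and
\[
N:=\sup_{y\in\R^3,\ s_0\le s\le0}e^{-2\lambda^2(s-s_0)-\lambda|y|}\,|v(y,s)|.
\]
This is finite, since $v$ is bounded. We write Duhamel's formula for \eqref{eqv} from time $s_0$, and use \eqref{ker}, \eqref{coef} and \eqref{volt}. This gives
\[
N\le C\bigl(e^{-\rho^2T_0}+e^{-\lambda\rho}\bigr)+C\eps N,
\]
with constants independent of $T_0$ and $\eps$. Hence $N\le Ce^{-\rho^2T_0/8}$. For $|y|=\rho/4$ we deduce that
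\[
|A(y)|\le N\exp\bigl(2\lambda^2/T_0+\lambda\rho/4\bigr)\le Ce^{-\rho^2T_0/16}.
\]
Since $\rho^2T_0=c_1(\rho^2/c_1)^{-\beta/(1-\beta)}$, this proves \eqref{flat} for small $|y|$. For the remaining $y$ it follows from the boundedness of $A$.
\end{proof}

\noindent{\it Proof of assertion i) of Theorem \ref{th:1}.}
Let $e\in\R^3$ be a unit vector and $\alpha=\arctan\kappa$. The cone $D_0$ contains the points $\zeta e$ with $\zeta\ne0$ and $|\arg\zeta|<\alpha$. Thus
\[
\phi(\zeta):=A\bigl((1+\zeta)^{-2\alpha/\pi}e\bigr)
\]
is bounded and holomorphic near the closed half-plane $\re\zeta\ge0$. By \eqref{flat} and \eqref{kappa}, it decays faster than every exponential along the positive axis. By (D), $\phi\equiv0$. So $A$ vanishes on a segment of the ray spanned by $e$, and by analyticity on the whole ray. As $e$ is arbitrary, $v(\cdot,0)=0$.

In the region $|y|>3$, $-1\le s<0$, we have $g=0$. Each such $y$ is the center of a complex ball of fixed radius contained in $D_{2|s|}$. By Cauchy's estimates and \eqref{coef}, the fields $v$, $TU$ and $T^2y\otimes U$ are bounded there, with all their spatial derivatives. Equation \eqref{eqv} then shows that $\partial_sv$ is bounded and that $|\partial_sv-\Delta v|\le C(|v|+|\nabla v|)$. By (B), $v=0$ for $|y|>3$.

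Each $v(\cdot,s)$ is real-analytic on the connected set $\{|y|>2|s|\}$, so it vanishes on this set. In the original variables, $\omega(x,t)=0$ for $|x|>2R$ and all $t\ge0$. Finally, (C) applies to the vorticity equation in the connected set $\Omega$. Hence $\omega=0$ in $\Omega\times(0,\infty)$, and also at $t=0$ by continuity. \hfill\qed

\subsection{The case $\beta<1/2$}

We first construct an unforced solution in $\{|x|\ge1\}$. Put
\[
p:=\frac{\beta}{1-\beta}<1,\qquad \gamma:=\frac{2\beta}{1+\beta}<1,\qquad k(\tau):=\re\sqrt{i\tau}=\sqrt{|\tau|/2},\qquad\mu(r):=\eta r^\gamma.
\]
The number $\eta>0$ will be chosen small. Note that
\begin{equation}
\label{expo}
\frac1\beta-1=\frac1p,\qquad\frac1\beta+1=\frac2\gamma,\qquad\frac{\gamma}{1-\gamma}=2p.
\end{equation}
We will also use the inequality
\begin{equation}
\label{sum}
\sum_{j\ge0}\frac{Z^j}{j!^{\,\sigma}}\le\exp\bigl(\sigma Z^{1/\sigma}\bigr),\qquad Z\ge0,\quad\sigma\ge1.
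\end{equation}
The basic weight is
\[
W(r,\tau):=\int_0^r\max\{k(\tau),\mu'(\rho)\}\dd\rho-\frac{\mu(r)}4.
\]

\begin{lemma}
\label{lem:weight}
For $1\le r\le r'$ and real $\tau,\tau_1,\tau_2$,
\begin{gather}
W(r,\tau_1)+W(r,\tau_2)\ge W(r,\tau_1+\tau_2)+\tfrac13\mu(r),\label{W1}\\
W(r',\tau)-W(r,\tau)\ge\max\bigl\{k(\tau)(r'-r)-\tfrac14\mu(r'),\ \tfrac34(\mu(r')-\mu(r))\bigr\},\label{W2}\\
\max\bigl\{k(\tau)r-\tfrac14\mu(r),\ \tfrac34\mu(r)\bigr\}\le W(r,\tau)\le k(\tau)r-\tfrac14\mu(r)+C\eta^{1/(1-\gamma)}|\tau|^{-p}.\label{W3}
\end{gather}
The constant $C$ depends only on $\beta$.
\end{lemma}

\begin{proof}
Let $a_j=\max\{k(\tau_j),\mu'(\rho)\}$ for $j=1,2$. Then
\[
\max\{k(\tau_1+\tau_2),\mu'(\rho)\}\le\sqrt{a_1^2+a_2^2}\le a_1+a_2-(2-\sqrt2)\min(a_1,a_2).
\]
Integrating in $\rho$ gives \eqref{W1}, because $\min(a_1,a_2)\ge\mu'(\rho)$ and $2-\sqrt2-\frac14>\frac13$. Inequality \eqref{W2} and the lower bound in \eqref{W3} are immediate. For the upper bound, let $\rho_*$ be defined by $\mu'(\rho_*)=k(\tau)$. Then
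\[
\int_0^\infty(\mu'-k)_+\dd\rho\le\mu(\rho_*)\le\eta^{1/(1-\gamma)}k^{-\gamma/(1-\gamma)},
\]
and we conclude by \eqref{expo}.
\end{proof}

Let $\Pi_\ell$ be the projection onto spherical harmonics of degree $\ell$. It acts on each Cartesian component of a vector field. For $r\ge1$, put
\[
\|h\|_r:=\sum_{\ell\ge0}(1+\ell)\,r^\ell\,\|\Pi_\ell h(r\,\cdot)\|_{L^2(S^2)}.
\]
A harmonic $Y$ of degree $\ell$ satisfies $\|Y\|_\infty\le C(1+\ell)^{1/2}\|Y\|_2$. If $Y_1,Y_2$ have degrees $\ell_1\ge\ell_2$, then $Y_1Y_2$ has components only in the $2\ell_2+1$ degrees between $\ell_1-\ell_2$ and $\ell_1+\ell_2$. Therefore $\sum_\ell\|\Pi_\ell(Y_1Y_2)\|_2\le C(1+\ell_2)\|Y_1\|_2\|Y_2\|_2$. It follows that
\begin{equation}
\label{alg}
\sup_{|x|=r}|h|\le C\|h\|_r,\qquad\|h_1h_2\|_r\le C\|h_1\|_r\|h_2\|_r.
\end{equation}

We write $\widetilde h(x,\tau)=\int e^{-i\tau t}h(x,t)\dd t$. Let $b>0$, to be chosen after $\eta$, and put $M_j:=b^{-j}j!^{1/\beta}$. We define $X$ as the Banach space of real continuous vector fields on $\{|x|\ge1\}\times\R$ that vanish for $t\le0$, whose transform is smooth in $\tau$, and for which
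\[
\|h\|_X:=\sup_{r\ge1,\ \tau\in\R,\ j\ge0}\ M_j^{-1}\,e^{W(r,\tau)+|\tau|^{2/3}}\,\|\partial_\tau^j\widetilde h(\cdot,\tau)\|_r<\infty.
\]
By Fourier inversion and \eqref{W3}, we have $|t^j\partial_t^lh|\le C_l2^jM_je^{-3\mu(r)/4}\|h\|_X$. Optimizing in $j$,
\begin{equation}
\label{decay}
|\partial_t^lh(x,t)|\le C_l\|h\|_X\exp\bigl(-ct^\beta-\tfrac34\mu(|x|)\bigr),\qquad t\ge0,\quad l\in\N.
\end{equation}

The next lemma provides a non-zero solution of the linear problem in $X$. It is the only place where the restriction $\beta<1/2$ is essential.

\begin{lemma}
\label{lem:lin}
If $\eta$, and then $b$, are small enough, there is $\omega_1\in X$ with $\partial_t\omega_1=\Delta\omega_1$ and $\divv\omega_1=0$ for $|x|>1$, which does not vanish identically in $\{|x|>2\}\times\R$.
\end{lemma}

\begin{proof}
With $r=|x|$, let
\[
H(x,\lambda):=\exp\bigl(-\lambda^{-p}-8\lambda^{2/3}\bigr)\,\curl\Bigl(\frac{e^{-r\sqrt\lambda}}{r}\,e_3\Bigr),\qquad\widetilde\omega_1(x,\tau):=H(x,i\tau).
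\]
Then $\divv H=0$ and $\Delta H=\lambda H$. Since $p<1$, the function $H(x,\cdot)$ is holomorphic and bounded by $Ce^{-|\lambda|^{2/3}}$ in the half-plane $\re\lambda\ge0$. Hence $\omega_1=0$ for $t\le0$. Moreover, $\omega_1$ is real, because $H(x,\bar\lambda)=\overline{H(x,\lambda)}$.

It remains to bound the norm. The components of $H$ are harmonics of degree one. As $p<1$, there are $\theta,c_0>0$, depending only on $\beta$, such that
\[
\|H(\cdot,\lambda)\|_r\le C\exp\bigl(-c_0|\tau|^{-p}-|\tau|^{2/3}-r\re\sqrt\lambda\bigr)\qquad\text{for }|\lambda-i\tau|\le\theta|\tau|.
\]
For $j\ge1$, we apply Cauchy's estimate on the disc of center $i\tau$ and radius
\[
\delta=\theta\bigl(|\tau|^{-1}+r^2/j^2\bigr)^{-1}.
\]
On this disc $r|\sqrt\lambda-\sqrt{i\tau}|\le Cr\delta|\tau|^{-1/2}\le Cj$. Also $j!\,\delta^{-j}\le C^j(j!\,|\tau|^{-j}+r^{2j}/j!)$. By \eqref{expo} and \eqref{sum} we obtain, for all $j\ge0$,
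\[
M_j^{-1}\|\partial_\tau^j\widetilde\omega_1\|_r\le C\exp\Bigl(Cb^p|\tau|^{-p}+Cb^{\gamma/2}r^\gamma-c_0|\tau|^{-p}-|\tau|^{2/3}-k(\tau)r\Bigr).
\]
Here $C$ depends only on $\beta$. Choose $\eta$ so that the constant $C\eta^{1/(1-\gamma)}$ in \eqref{W3} is at most $c_0/2$. Then choose $b$ so that $Cb^p\le c_0/4$ and $Cb^{\gamma/2}\le\eta/4$. It follows that $\widetilde\omega_1$ is smooth across $\tau=0$, and that $\|\omega_1\|_X<\infty$.
\end{proof}

We now define the inward right inverse of $\Delta-\lambda$. For $\lambda\in\C$, let $S_\ell(r,r';\lambda)$ be the solution of
\begin{equation}
\label{ode}
\partial_r^2S_\ell=\Bigl(\lambda+\frac{\ell(\ell+1)}{r^2}\Bigr)S_\ell,\qquad S_\ell|_{r=r'}=0,\quad\partial_rS_\ell|_{r=r'}=-1.
\end{equation}
It is entire in $\lambda$, with real Taylor coefficients. For $\vartheta\in S^2$, put
\begin{equation}
\label{defR}
\RR_\lambda h(r\vartheta):=\sum_{\ell\ge0}\frac1r\int_r^\infty S_\ell(r,r';\lambda)\,\bigl(\Pi_\ell h(r'\,\cdot)\bigr)(\vartheta)\,r'\dd r'.
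\end{equation}
Then $(\Delta-\lambda)\RR_\lambda h=h$ for $|x|>1$, whenever the right-hand side of \eqref{estR} below is finite. We prove in Appendix \ref{app} that, for real $\tau$ and $j\ge0$,
\begin{equation}
\label{estR}
\|(\partial_\tau^j\RR_{i\tau})h\|_r+\|\nabla(\partial_\tau^j\RR_{i\tau})h\|_r\le C\int_r^\infty\frac{(Cr'^2)^j}{j!}\,r'^4e^{k(\tau)(r'-r)}\,\|h\|_{r'}\dd r',
\end{equation}
with an absolute constant $C$.

For $\omega,\omega'\in X$, we define a stream field, a velocity and a bilinear operator by
\begin{equation}
\label{defQ}
\Psi_\omega:=-\RR_0\omega,\qquad u_\omega:=\curl\Psi_\omega,\qquad\widetilde{Q(\omega,\omega')}(\tau):=-\curl\RR_{i\tau}\bigl[\widetilde{u_\omega\times\omega'}(\tau)\bigr].
\end{equation}
Thus $\Delta\Psi_\omega=-\omega$ and $(\partial_t-\Delta)Q(\omega,\omega')=\curl(u_\omega\times\omega')$.

\begin{lemma}
\label{lem:bilin}
If $b$ is small enough, then for all $\omega,\omega'\in X$,
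\begin{gather}
\bigl\||x|^{-5}\Psi_\omega\bigr\|_X+\bigl\||x|^{-5}\nabla\Psi_\omega\bigr\|_X\le C\|\omega\|_X,\label{estPsi}\\
\|Q(\omega,\omega')\|_X\le C\|\omega\|_X\|\omega'\|_X.\label{estQ}
\end{gather}
\end{lemma}

\begin{proof}
The operator $\RR_0$ does not act on the time variable. So \eqref{estPsi} follows from \eqref{estR} with $\tau=j=0$, from \eqref{W2}, and from
\[
\int_r^\infty r'^4e^{-\frac34(\mu(r')-\mu(r))}\dd r'\le Cr^5.
\]

Let $\|\omega\|_X=\|\omega'\|_X=1$ and $G=u_\omega\times\omega'$. The transform $\widetilde G$ is a convolution in $\tau$, and we put all the $\tau$-derivatives on one factor. We use \eqref{alg}, \eqref{estPsi}, \eqref{W1} and the elementary bound
\[
\int e^{-|\tau_1|^{2/3}-|\tau-\tau_1|^{2/3}}\dd\tau_1\le Ce^{-|\tau|^{2/3}}.
\]
We obtain
\begin{equation}
\label{estG}
\|\partial_\tau^j\widetilde G(\tau)\|_{r'}\le CM_j\,r'^5\exp\bigl(-W(r',\tau)-\tfrac13\mu(r')-|\tau|^{2/3}\bigr).
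\end{equation}
Next we apply Leibniz' rule to $\RR_{i\tau}\widetilde G(\tau)$. Since $\binom jlM_{j-l}\le M_j\,b^l\,l!^{-1/\beta}$, we have by \eqref{expo} and \eqref{sum}
\[
\sum_{l=0}^j\binom jl\frac{(Cr'^2)^l}{l!}M_{j-l}\le M_j\exp\bigl(C_1b^{\gamma/2}r'^\gamma\bigr),
\]
where $C_1$ depends only on $\beta$. By \eqref{W2},
\[
k(\tau)(r'-r)-W(r',\tau)\le-W(r,\tau)+\tfrac14\mu(r').
\]
Combining these facts with \eqref{estR} and \eqref{estG} gives
\[
\|\partial_\tau^j\widetilde{Q(\omega,\omega')}(\tau)\|_r\le CM_je^{-W(r,\tau)-|\tau|^{2/3}}\int_1^\infty r'^9\exp\Bigl(C_1b^{\gamma/2}r'^\gamma-\frac{\eta}{12}r'^\gamma\Bigr)\dd r'.
\]
The integral is finite if $C_1b^{\gamma/2}<\eta/12$.

It remains to check that $Q(\omega,\omega')$ is real and vanishes for $t\le0$. Fix $\ell$, $r$ and $r'$. By \eqref{estS} below, with $\tau=0$, the $j$-th Taylor coefficient in $\lambda$ of $S_\ell$, or of $\partial_rS_\ell$, is $\OO(C^j/j!^2)$. By \eqref{sum}, the Taylor series at $\lambda=i\tau$ is dominated by $Ce^{C|\tau|^{1/2}}$, while $\widetilde G$ decays like $e^{-|\tau|^{2/3}}$. These multipliers therefore act on $\Pi_\ell G$ as convergent series of time derivatives with real coefficients. They preserve reality and vanishing for $t\le0$. The sum over $\ell$ and the integral over $r'$ converge absolutely in $L^1(\dd\tau)$, so they preserve these properties too.
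\end{proof}

\noindent{\it Proof of assertion ii) of Theorem \ref{th:1}.}
By \eqref{estQ} and the contraction principle, for small $\eps>0$ the equation
\[
\omega=\eps\omega_1+Q(\omega,\omega)
\]
has a solution $\omega\in X$ with $\|\omega-\eps\omega_1\|_X\le C\eps^2$. We fix $\eps$ so small that $\omega$ does not vanish identically in $\{|x|>2\}\times\R$. Let $\Psi=\Psi_\omega$ and $u=u_\omega$. For $|x|>1$,
\begin{equation}
\label{ext}
\partial_t\omega-\Delta\omega=\curl(u\times\omega),\qquad\divv\omega=0,\qquad\Delta\Psi=-\omega.
\end{equation}
The function $\divv\Psi$ is harmonic for $|x|>1$. By \eqref{estPsi} and \eqref{decay}, it decays faster than every power of $|x|$, so it is zero. Hence $\curl u=\omega$.

By \eqref{decay}, the fields $\omega$, $\Psi$, $u$ and all their time derivatives are $\OO(e^{-ct^\beta-c|x|^\gamma})$. We apply interior elliptic estimates repeatedly to the equations $\Delta\Psi=-\omega$ and $\Delta\omega=\partial_t\omega-\curl(u\times\omega)$. This shows that the fields are smooth, and that all their space-time derivatives obey such a bound for $|x|\ge5/4$.

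We next prove the Gaussian bound. Let $h$ be a component of $u$ or of $\Psi$, and fix $x$ with $r=|x|\ge1$. The function $\phi(\lambda)=\int_0^\infty e^{-\lambda t}h(x,t)\dd t$ is bounded and holomorphic for $\re\lambda>0$, and $\phi(i\tau)=\widetilde h(x,\tau)$. By \eqref{estPsi} and \eqref{W3},
\[
\bigl|\phi(\lambda)\,e^{r\sqrt\lambda+\lambda^{2/3}}\bigr|\le Cr^5e^{\mu(r)/4}
\]
on the imaginary axis. By (D), the same bound holds in the half-plane. We invert the Laplace transform along the line $\re\lambda=r^2/4t^2$, on which $\re\sqrt\lambda\ge r/2t$. This gives
\[
|h(x,t)|\le Cr^5e^{\mu(r)/4-r^2/4t}.
\]
On the other hand, $|h(x,t)|\le Cr^5e^{-ct^\beta-3\mu(r)/4}$ by \eqref{estPsi} and \eqref{decay}. The geometric mean of these two bounds is
\begin{equation}
\label{gauss}
|u(x,t)|+|\Psi(x,t)|\le C\exp\bigl(-ct^\beta-|x|^2/8t\bigr),\qquad|x|\ge1,\quad t>0.
\end{equation}

We now extend the flow to the whole space. By \eqref{ext}, the field $\partial_tu-\Delta u+(u\cdot\nabla)u$ is curl-free for $|x|>1$, and it decays rapidly. It therefore equals $-\nabla\pi$, where $\pi$ is obtained by integrating along rays from infinity. The function $\pi$ and its derivatives are also $\OO(e^{-ct^\beta-c|x|^\gamma})$ for $|x|\ge5/4$. Put
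\[
\bar u:=\curl(\chi\Psi),\qquad\bar\pi:=\chi\pi,\qquad\F:=\partial_t\bar u-\Delta\bar u+(\bar u\cdot\nabla)\bar u+\nabla\bar\pi.
\]
Then $\bar u$ is smooth and divergence-free in $\R^3$, vanishes at $t=0$, equals $u$ for $|x|\ge2$, and satisfies the bound \eqref{gauss} everywhere. The force $\F$ is smooth, supported in $\{|x|\le2\}$, and $\OO(e^{-ct^\beta})$.

Each term of $\F$ is a sum of spatial derivatives of rapidly decaying fields, so $\int\F\dd x=0$. The usual construction by successive one-dimensional integrations then gives $\F=\divv f$, with $f$ smooth, supported in $[-3,3]^3$, and $\|f(t)\|_\infty\le Ce^{-ct^\beta}$.

Suppose that the vorticity of $\bar u$ vanished outside a bounded set for all times. By (C), $\omega$ would then vanish for $|x|>2$, contrary to the choice of $\eps$.

Finally, we replace $\bar u$ by $\Lambda\bar u(\Lambda(x-x_0),\Lambda^2t)$, and rescale $f$ accordingly. For large $\Lambda$, the new $f$ is supported in $K$, and $c\Lambda^{2\beta}\ge1$. The Gaussian factor is invariant under this scaling, so \eqref{conc} holds. This completes the proof of Theorem \ref{th:1}. \hfill\qed

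\appendix

\section{Estimates for the inward resolvent}
\label{app}

We prove \eqref{estR}. The point is that the bound is uniform both in the degree $\ell$ and in the frequency $\tau$.

Let $1\le r\le r'$, $\tau\in\R$, $\delta\ge0$ and $|\lambda-i\tau|\le\delta$. Write $S=S_\ell(\cdot,r';\lambda)$, and put
\[
q(r):=\sqrt{i\tau+\delta+(\ell+1)^2/r^2}.
\]
Equation \eqref{ode} reads $S''=(q^2+E)S$, with $E=\lambda-i\tau-\delta-(\ell+1)/r^2$. We have $|q|\ge\max\{\sqrt\delta,(\ell+1)/r\}$, and therefore
\[
\frac{|E|}{|q|}\le2\sqrt\delta+\frac1r,\qquad\frac{|q'|}{|q|}=\frac{(\ell+1)^2}{r^3|q|^2}\le\frac1r.
\]
The function $(\re\sqrt z)^2=(|z|+\re z)/2$ is subadditive. Hence
\[
0\le\re q\le k(\tau)+\sqrt\delta+\frac{\ell+1}r.
\]
The functions $Z_\pm=S'\pm qS$ satisfy $Z_\pm'=\pm qZ_\pm+(E\pm q')S$. Let $Z=|Z_+|+|Z_-|$. Then $|S'|\le Z/2$, $|qS|\le Z/2$ and $Z(r')=2$. Moreover, almost everywhere,
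\[
|Z'|\le\Bigl(\re q+\frac{|E|+|q'|}{|q|}\Bigr)Z\le\Bigl(k(\tau)+3\sqrt\delta+\frac{\ell+3}r\Bigr)Z.
\]
Integrating from $r'$ down to $r$, we obtain
\[
|S'(r)|+\frac{\ell+1}r|S(r)|\le2\Bigl(\frac{r'}r\Bigr)^{\ell+3}e^{(k(\tau)+3\sqrt\delta)(r'-r)}.
\]
For $j\ge1$ we take $\delta=(j/r')^2$ and apply Cauchy's estimate in $\lambda$. Since $j^{2j}\ge j!^2$, we get, at $\lambda=i\tau$ and for all $j\ge0$,
\begin{equation}
\label{estS}
|\partial_\lambda^j\partial_rS_\ell|+\frac{\ell+1}r\,|\partial_\lambda^jS_\ell|\le C\,\frac{(e^3r'^2)^j}{j!}\Bigl(\frac{r'}r\Bigr)^{\ell+3}e^{k(\tau)(r'-r)}.
\end{equation}

Now let $Y$ be a spherical harmonic of degree $\ell$. The components of $\nabla\bigl(r^{-1}a(r)Y\bigr)$ are sums of harmonics of degrees $\ell-1$ and $\ell+1$. Their $L^2(S^2)$-norms are at most
\[
Cr^{-1}\Bigl(|a'(r)|+\frac{\ell+1}r|a(r)|\Bigr)\|Y\|_2.
\]
Differentiating \eqref{defR} in $r$ produces no boundary term, because $S_\ell$ vanishes at $r'=r$. By \eqref{estS}, the degree-$\ell$ part of $h$ contributes to the left-hand side of \eqref{estR} at most
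\[
C\int_r^\infty\frac{(e^3r'^2)^j}{j!}\,r^\ell\Bigl(\frac{r'}r\Bigr)^{\ell+3}r'\,e^{k(\tau)(r'-r)}\,(1+\ell)\|\Pi_\ell h(r'\,\cdot)\|_2\dd r'.
\]
Since $r\ge1$, we have $r^\ell(r'/r)^{\ell+3}r'\le r'^{\ell+4}$. Summing over $\ell$ gives \eqref{estR}.

\small

\begin{thebibliography}{99}

\bibitem{Bra04}
L.~Brandolese, \emph{Space-time decay of Navier--Stokes flows invariant under rotations}, Math. Ann. \textbf{329} (2004), 685--706.

\bibitem{BO}
L.~Brandolese and T.~Okabe, \emph{Annihilation of slowly-decaying terms of Navier--Stokes flows by external forcing}, Nonlinearity \textbf{34} (2021), 1733--1757.

\bibitem{BP}
L.~Brandolese and M.~Pageard, \emph{Solutions of the Navier--Stokes equations with forced rapid space-time decay}, arXiv:2605.09744 (2026).

\bibitem{DS94}
S.~Yu.~Dobrokhotov and A.~I.~Shafarevich, \emph{Some integral identities and remarks on the decay at infinity of solutions of the Navier--Stokes equations}, Russian J. Math. Phys. \textbf{2} (1994), 133--135.

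\bibitem{EKPV}
L.~Escauriaza, C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. \textbf{10} (2008), 883--907.

\bibitem{ESS1}
L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak, \emph{Backward uniqueness for parabolic equations}, Arch. Ration. Mech. Anal. \textbf{169} (2003), 147--157.

\bibitem{ESS2}
L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys \textbf{58} (2003), 211--250.

\bibitem{GW}
T.~Gallay and C.~E.~Wayne, \emph{Long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^3$}, Phil. Trans. R. Soc. Lond. A \textbf{360} (2002), 2155--2188.

\bibitem{Har}
G.~H.~Hardy, \emph{On Stieltjes' ``probl\`eme des moments''}, Messenger of Math. \textbf{46} (1917), 175--182.

\bibitem{HWW}
S.~Huang, G.~Wang and M.~Wang, \emph{Characterizations of stabilizable sets for some parabolic equations in $\R^n$}, J. Differential Equations \textbf{272} (2021), 255--288.

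\bibitem{LR}
C.~Laurent and L.~Rosier, \emph{Exact controllability of semilinear heat equations in spaces of analytic functions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 1047--1073.

\bibitem{MRR}
P.~Martin, L.~Rosier and P.~Rouchon, \emph{Null controllability of the heat equation using flatness}, Automatica \textbf{50} (2014), 3067--3076.

\bibitem{MZ}
S.~Micu and E.~Zuazua, \emph{On the lack of null-controllability of the heat equation on the half-line}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1635--1659.

\bibitem{MS01}
T.~Miyakawa and M.~E.~Schonbek, \emph{On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$}, Math. Bohem. \textbf{126} (2001), 443--455.

\bibitem{Mor}
C.~B.~Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

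\bibitem{SS}
J.-C.~Saut and B.~Scheurer, \emph{Unique continuation for some evolution equations}, J. Differential Equations \textbf{66} (1987), 118--139.

\bibitem{Sch91}
M.~E.~Schonbek, \emph{Lower bounds of rates of decay for solutions to the Navier--Stokes equations}, J. Amer. Math. Soc. \textbf{4} (1991), 423--449.

\bibitem{Ser}
J.~Serrin, \emph{On the interior regularity of weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{9} (1962), 187--195.

\bibitem{Sti}
T.~J.~Stieltjes, \emph{Recherches sur les fractions continues}, Ann. Fac. Sci. Toulouse \textbf{8} (1894), J1--J122.

\bibitem{Tit}
E.~C.~Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Wit}
P.~Wittwer, \emph{On the structure of stationary solutions of the Navier--Stokes equations}, Comm. Math. Phys. \textbf{226} (2002), 455--474.

\end{thebibliography}
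\end{document}
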